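\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Mass}{\mathbb{M}}
\newcommand{\MM}{\mathbb{M}^\alpha}
\newcommand{\En}{\mathbf{E}^\alpha}
\newcommand{\Haus}{\mathcal{H}}
\newcommand{\TP}{\mathbf{TP}}
\newcommand{\OTP}{\mathbf{OTP}}
\newcommand{\AMC}{\mathbf{AMC}}
\newcommand{\eps}{\varepsilon}
\newcommand{\res}{\mathbin{\llcorner}}
\newcommand{\cur}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title{Generic uniqueness of optimal transport paths:\\ a short proof}
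\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Caldini, Marchese and Steinbr\"uchel that the \emph{optimal branched transport problem} has a unique solution for a Baire generic boundary, in every dimension and for every exponent $\alpha\in(0,1)$. One comparison between the costs $t$ and $t^\alpha$ of a small mass replaces the classification of local topologies. The proof uses neither the stability theorem for optimal transport paths nor the finiteness of the set of minimizers. A variant of the argument gives generic uniqueness for the \emph{Plateau problem} in the flat topology without Almgren's regularity theorem.
\end{abstract}

\section*{Introduction}

\subsection*{Motivation and comments}

In \emph{optimal branched transport}, moving a mass $\theta$ over a distance $\ell$ costs $\theta^\alpha\ell$, with $0<\alpha<1$. The discrete model goes back to Gilbert \cite{Gil}. Xia \cite{Xia} extended it to arbitrary measures, as a minimization problem for $1$-currents with prescribed boundary; see \cite{BCM} for an account of the theory. Symmetric data can have several minimizers, so one is led to a question that Morgan \cite{Mor} studied for area-minimizing surfaces:
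\begin{center}
\emph{Does a typical boundary have only one minimizer?}
\end{center}
Caldini, Marchese and Steinbr\"uchel showed that it does: among the boundaries whose mass and least cost are at most $C$, those with a unique minimizer form a residual set. This is \cite[Theorem 3.2.1]{Cal} and \cite[Theorem 1.1]{CMS}, and it is Theorem \ref{t:main} below.

Their proof, the only one we know of, has three main components. The first is the stability theorem of Colombo, De Rosa and Marchese \cite{CDM}, in a stronger form obtained by revisiting its proof. The second is the finiteness of the set of minimizers for an integral boundary. The third is the exact solution of a perturbed problem, which is reduced by slicing to a problem with four points and settled by examining twenty-seven candidate supports. It is observed in \cite{CMS} that a unique continuation principle for networks would give a shortcut; a closely related statement is posed as an open question in \cite[Section 6.2]{Che}.

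The proof given here needs none of the three components. We keep from \cite{Cal,CMS} the Baire category scheme, the reduction to finite atomic boundaries, and the idea of singling out a minimizer by placing small atoms on its support. There are two new points. First, we do not solve the perturbed problem. It suffices that its minimizers be \emph{close to each other}, and this follows from one energy comparison when the new atoms become dense and their masses tend to zero quickly. Second, stability is needed only at a dense set of boundaries, and we choose a dense set on which it is automatic.

Besides textbook measure theory and the basic theory of currents, we use three published results, all of which also enter the original proof: Smirnov's decomposition, the lower semicontinuity of the cost, and an approximation lemma of Marchese and Wirth. They are stated in Section \ref{s:prelim}. Everything else is proved.

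\subsection*{Guide to the paper}

Section \ref{s:existence} fixes the notation and treats existence, compactness and the threshold $\alpha=1-1/d$. Section \ref{s:regularity} shows that minimizers with finite atomic boundary are forests. The results of these two sections are classical, and an expert can go directly to Section \ref{s:main}, which contains the new proof. Section \ref{s:plateau} is not needed for the main theorem. It applies the same idea to the other generic uniqueness result of \cite{Cal}, on area-minimizing currents.

\section{Existence results}\label{s:existence}

This section collects what we need about the least transport energy. For the language of currents we refer to \cite{Fed,Sim}.

\subsection{Preliminaries}\label{s:prelim}

Fix $\alpha\in(0,1)$ and a compact convex set $K\subset\R^d$. All currents are supported in $K$, and their convergence is in the flat norm $\mathbb F_K$. For a sequence with $\Mass(T_n)+\Mass(\partial T_n)$ bounded, flat and weak convergence agree, and some subsequence converges \cite[4.2.17]{Fed}.

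A \emph{boundary} is a finite signed measure $b$ on $K$ with $b(K)=0$. It is \emph{finite atomic} if its support is finite. The set $\TP(b)$ of \emph{transport paths} consists of the normal $1$-currents $T$ with $\partial T=b$; it contains the cone over $b$. The \emph{$\alpha$-mass} of a rectifiable current $T=\cur{E,\tau,\theta}$ is
\[
\MM(T):=\int_E|\theta|^\alpha\,d\Haus^1,
\]
and $\MM(T):=\infty$ if $T$ is not rectifiable. We write $\En(b)$ for the infimum of $\MM$ on $\TP(b)$, and $\OTP(b)$ for the set of minimizers, called \emph{optimal transport paths}. Since $\MM$ is subadditive and $\alpha$-homogeneous,
\begin{equation}\label{e:basic}
\En(b+b')\le\En(b)+\En(b'),\qquad \En(\lambda b)=|\lambda|^\alpha\,\En(b).
\end{equation}
If $b$ is finite atomic, joining its atoms to one point of $K$ gives
\begin{equation}\label{e:star}
\En(b)\le\diam(K)\sum_x|b(\{x\})|^\alpha<\infty .
\end{equation}

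We assume that $K$ has nonempty interior. This is no restriction: the case of a point is trivial, and otherwise we replace $\R^d$ by the affine hull of $K$, to which every rectifiable current in $K$ is tangent.

An \emph{arc} is an oriented simple curve $\gamma$ of finite length with distinct endpoints, and $\cur\gamma$ is the associated current. A \emph{good decomposition} of a normal $1$-current $T$ is a finite positive measure $\pi$ on the set of arcs such that
\begin{equation}\label{e:good}
T=\int\cur\gamma\,d\pi,\qquad \|T\|=\int\Haus^1\res\gamma\,d\pi,\qquad \|\partial T\|=\int\|\partial\cur\gamma\|\,d\pi .
\end{equation}

\begin{theorem}[{\cite[Theorem C]{Smi}}]\label{t:smirnov}
For every normal $1$-current $T$ there is a Borel function $f:K\to[0,1]$ such that $\partial(fT)=\partial T$ and $fT$ has a good decomposition.
\end{theorem}

\begin{theorem}[{\cite[Section 2]{CDMS}}]\label{t:lsc}
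Let $T_n\to T$ be normal $1$-currents with $\sup_n\MM(T_n)<\infty$. Then $T$ is rectifiable, and $\MM(T\res\Omega)\le\liminf_n\MM(T_n\res\Omega)$ for every open set $\Omega\subset\R^d$.
\end{theorem}

\begin{theorem}[{\cite[Lemma 9]{MW}}]\label{t:approx}
Every rectifiable normal $1$-current $T$ is the limit in mass of currents $T_n$ such that $\partial T_n$ is finite atomic, $\Mass(\partial T_n)\le\Mass(\partial T)$ and $\MM(T_n)\le\MM(T)$.
\end{theorem}

\subsection{Existence and compactness of minimizers}

\begin{proposition}\label{p:compact}
Let $b_n\to b$ be boundaries with equibounded masses.
\begin{itemize}
\item[(i)] If $\En(b)<\infty$, then $\OTP(b)$ is nonempty and its elements have good decompositions.
\item[(ii)] $\En(b)\le\liminf_n\En(b_n)$.
\item[(iii)] If $\limsup_n\En(b_n)\le\En(b)<\infty$, then every sequence $S_n\in\OTP(b_n)$ has a subsequence converging to an element of $\OTP(b)$.
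\end{itemize}
\end{proposition}

\begin{proof}
If $\MM(T)<\infty$, the current $fT$ of Theorem \ref{t:smirnov} has smaller $\alpha$-mass than $T$ unless $fT=T$. So minimizers of finite $\alpha$-mass have good decompositions, and a minimizing sequence can be chosen to have them.

For a rectifiable $T$ satisfying \eqref{e:good}, the multiplicity is at most the total mass of $\pi$, which is $\Mass(\partial T)/2$. Hence $\Mass(T)\le\Mass(\partial T)^{1-\alpha}\MM(T)$. A sequence of such currents with bounded $\alpha$-masses and boundary masses therefore has a convergent subsequence, to which Theorem \ref{t:lsc} applies. For a minimizing sequence this gives (i), and for $S_n\in\OTP(b_n)$ it gives (ii) and (iii).
\end{proof}

\subsection{The threshold for finite cost}

Part (i) of the next lemma is due to Xia \cite{Xia}, whose dyadic construction we follow. Part (ii) is a form of the non-irrigability of Lebesgue measure, due to Devillanova and Solimini \cite{DS}.

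\begin{lemma}\label{l:threshold}\leavevmode
\begin{itemize}
\item[(i)] If $\alpha>1-1/d$ and $b_n\to b$ with equibounded masses, then $\En(b_n-b)\to0$.
\item[(ii)] If $\alpha\le1-1/d$, then for all $\eta,N>0$ there is a finite atomic boundary $\beta$ with $\Mass(\beta)\le\eta$ and $\En(\beta)\ge N$.
\end{itemize}
\end{lemma}

\begin{proof}
Take a translate of the dyadic grid. For $j\ge0$ let $\mathcal Q_j$ be the family of its half-open cubes of side $2^{-j}$ that meet $K$, and choose $x_Q\in Q\cap K$ for each of them. For a boundary $\beta$ put $\beta^j:=\sum_{Q\in\mathcal Q_j}\beta(Q)\delta_{x_Q}$. Then $\Mass(\beta^j)\le\Mass(\beta)$ and $\beta^j\to\beta$. We write $c$ for positive constants depending only on $K$, $d$ and $\alpha$.

(i) Let $\kappa:=1-d(1-\alpha)>0$. Join each $x_Q$ to the point chosen in the parent of $Q$. Since $\#\mathcal Q_j\le c2^{jd}$, H\"older's inequality gives
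\[
\En(\beta^j-\beta^{j-1})\le c2^{-j}\sum_{Q\in\mathcal Q_j}|\beta(Q)|^\alpha\le c2^{-\kappa j}\Mass(\beta)^\alpha .
\]
Summing and using Proposition \ref{p:compact}(ii), we get $\En(\beta-\beta^j)\le c2^{-\kappa j}\Mass(\beta)^\alpha$.

Now let $\beta_n:=b_n-b$. Arguing along subsequences, we may assume that $\|\beta_n\|$ converges weakly, and we choose the grid so that the limit charges no face of a cube. Then $\beta_n(Q)\to0$ for each $Q$, so $\En(\beta_n^j)\to0$ for each $j$ by \eqref{e:star}. Thus $\limsup_n\En(\beta_n)\le c2^{-\kappa j}\sup_n\Mass(\beta_n)^\alpha$ for every $j$.

(ii) Here $d\ge2$. It suffices to find a boundary $\beta$ with $\En(\beta)=\infty$: then $\En(\beta^j)\to\infty$ by Proposition \ref{p:compact}(ii), and we rescale using \eqref{e:basic}. Take $\beta:=\mathcal L^d\res K-\mathcal L^d(K)\delta_z$ with $z\in\partial K$, and suppose that $\cur{E,\tau,\theta}\in\TP(\beta)$ has finite $\alpha$-mass. Let $x$ be interior to $K$. For almost every small $s$, the flux through $\partial B_s(x)$ has modulus $\mathcal L^d(B_s(x))$, so
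\[
\sum_{y\in E\cap\partial B_s(x)}|\theta(y)|^\alpha\ge\mathcal L^d(B_s(x))^\alpha\ge cs^{d-1}.
\]
By the coarea formula, the finite measure $\mu:=|\theta|^\alpha\Haus^1\res E$ satisfies $\mu(B_r(x))\ge cr^d$ for small $r$. But $\mu$ is singular with respect to $\mathcal L^d$, so $\mu(B_r(x))=o(r^d)$ for $\mathcal L^d$-almost every $x$, a contradiction.
\end{proof}

\section{Regularity results}\label{s:regularity}

We now describe the minimizers with finite atomic boundary. The description, and the use of concavity to obtain it, are standard; see \cite{Xia,BCM}. We say that a current is \emph{dominated} by $T$ if it equals $fT$ for a bounded Borel function $f$.

\begin{lemma}\label{l:rigid}
Let $T\in\OTP(b)$ with $\MM(T)<\infty$. If $Z$ is dominated by $T$ and $\partial Z=0$, then $Z=0$.
\end{lemma}

\begin{proof}
We may assume $Z=fT$ with $|f|\le1$. We have $(1+f)^\alpha+(1-f)^\alpha<2$ wherever $f\neq0$. If $Z\ne0$, this gives $\MM(T+Z)+\MM(T-Z)<2\MM(T)$, although $T\pm Z\in\TP(b)$.
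\end{proof}

A \emph{forest} $G$ is a finite graph embedded in $K$, with straight edges and no simple closed curve. Orient its edges arbitrarily. For an edge $e$, remove the interior of $e$ from $G$ and let $U_e$ be the component containing the final point of $e$.

A measure $\beta$ is \emph{balanced on $G$} if it is carried by the vertices and $\beta(U)=0$ for every component $U$ of $G$. These are exactly the boundaries of the currents $\sum_e\theta_e\cur e$, as one sees by joining each vertex to a root of its component. The measure $\partial\cur{e'}$ gives $U_e$ the value $1$ if $e'=e$, and $0$ otherwise. So, for balanced $\beta$,
\begin{equation}\label{e:kirchhoff}
\partial\Big(\sum_e\theta_e\cur e\Big)=\beta\quad\Longleftrightarrow\quad\theta_e=\beta(U_e)\ \text{ for every edge }e .
\end{equation}

\begin{lemma}\label{l:forest}
Let $b$ be finite atomic and $T\in\OTP(b)$. Then $\supp T$ is a forest on which $b$ is balanced, and $T=\sum_eb(U_e)\cur e$, with all coefficients nonzero.
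\end{lemma}

\begin{proof}
Let $\pi$ be a good decomposition of $T$. By \eqref{e:good}, almost every arc has both endpoints in $\supp b$. Fix $x,y\in\supp b$, and let $\Gamma$ be any set of arcs from $x$ to $y$ with $\pi(\Gamma)>0$. The current $T_\Gamma:=\int_\Gamma\cur\gamma\,d\pi$ satisfies $\Mass(T_\Gamma)+\Mass(T-T_\Gamma)=\Mass(T)$, so it is dominated by $T$. The average $T_\Gamma/\pi(\Gamma)$ has boundary $\delta_y-\delta_x$, so by Lemma \ref{l:rigid} it does not depend on $\Gamma$. Testing with a countable dense set of forms, we see that almost all arcs from $x$ to $y$ coincide. Thus there are finitely many arcs $\gamma_i$ and weights $w_i>0$ with
\[
T=\sum_iw_i\cur{\gamma_i},\qquad\|T\|=\sum_iw_i\,\Haus^1\res\gamma_i .
\]
The multiplicity of $T$ is bounded away from zero on $\supp T=\bigcup_i\gamma_i$. A simple closed curve in this set would define a nonzero cycle dominated by $T$, so there is none. In particular, each $\gamma_i\cap\gamma_j$ is connected.

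Take as vertices the endpoints of the arcs and of their pairwise intersections. Then $\supp T$ is a finite graph, and $T$ has constant nonzero multiplicity on each edge. Every edge is straight, since otherwise replacing it by its chord would lower $\MM$. The formula for $T$ is \eqref{e:kirchhoff}.
\end{proof}

\section{Uniqueness results}

We prove the main theorem in Section \ref{s:main}, and its counterpart for the Plateau problem in Section \ref{s:plateau}.

\subsection{Generic uniqueness of optimal transport paths}\label{s:main}

Fix $C>0$. As in \cite{Cal,CMS}, let $A_C$ be the set of boundaries $b$ such that $\Mass(b)\le C$ and $\MM(T)\le C$ for all $T\in\OTP(b)$. Since $\OTP(b)$ is never empty (it equals $\TP(b)$ when $\En(b)=\infty$),
\[
A_C=\{b:\ \Mass(b)\le C,\ \En(b)\le C\}.
\]
With the distance induced by $\mathbb F_K$, this is a compact metric space, by Proposition \ref{p:compact}(ii). A subset is \emph{residual} if it contains a countable intersection of dense open sets.

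\begin{theorem}[Caldini--Marchese--Steinbr\"uchel]\label{t:main}
The boundaries $b\in A_C$ that have exactly one optimal transport path form a residual subset of $A_C$.
\end{theorem}

\subsubsection*{Strategy of the proof}

Let $D(b)$ be the diameter of $\OTP(b)$ in the flat norm. We show that, for each $\eps>0$, the set $\{D<\eps\}$ has dense interior in $A_C$. Lemma \ref{l:reduction} provides a dense set of finite atomic boundaries at which $D$ is upper semicontinuous. Given such a boundary and one of its minimizers $T$, we add sinks of small mass $t$ at many points of $\supp T$. Carrying the extra mass along edges already in use costs $O(t)$, whereas a new edge costs at least $t^\alpha$ per unit length. So a minimizer of the perturbed problem has almost no new edges (Lemma \ref{l:light}). It must nevertheless reach every sink, and this forces it to be close to $T$ (Proposition \ref{p:select}).

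\subsubsection*{Preliminary reductions}

Let $A^*$ be the set of nonzero finite atomic $b\in A_C$ such that $\Mass(b)<C$ and, in case $\alpha\le1-1/d$, also $\En(b)=C$.

\begin{lemma}\label{l:reduction}
The set $A^*$ is dense in $A_C$, and $D:A_C\to[0,\infty)$ is upper semicontinuous at every point of $A^*$.
\end{lemma}

\begin{proof}
Applying Theorem \ref{t:approx} to a minimizer and multiplying by a factor slightly less than $1$, we see that the finite atomic $b\in A_C$ with $\Mass(b)<C$ are dense in $A_C$. We may discard $b=0$, which is a limit of small dipoles. This proves density if $\alpha>1-1/d$.

If $\alpha\le1-1/d$, take such a $b$ and $0<\eta<C-\Mass(b)$. Lemma \ref{l:threshold}(ii) gives a finite atomic $\beta$ with $\Mass(\beta)\le\eta$ and $\En(\beta)\ge2C$. By \eqref{e:basic} and \eqref{e:star}, the function $s\mapsto\En(b+s\beta)$ is continuous, is at most $C$ at $s=0$, and is at least $C$ at $s=1$. Hence $b+s\beta\in A^*$ for some $s\in[0,1]$, and this boundary is within $\eta$ of $b$.

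Now let $b_n\to b$ in $A_C$, with $b\in A^*$. Then $\limsup_n\En(b_n)\le\En(b)$. For $\alpha>1-1/d$ this follows from Lemma \ref{l:threshold}(i), and otherwise it holds because $\En(b_n)\le C=\En(b)$. Proposition \ref{p:compact}(iii), applied to pairs of minimizers, gives $\limsup_nD(b_n)\le D(b)$.
\end{proof}

\subsubsection*{Perturbation argument}

Fix a finite atomic boundary $b\ne0$ and $T\in\OTP(b)$, and put
\[
a:=\min\{|b(U)|:\ U\subset K,\ b(U)\ne0\}>0 .
\]
By Lemma \ref{l:forest}, $\supp T$ is a forest and the multiplicities of $T$ have modulus at least $a$. Choose a sequence $(p_i)$ in $\supp T\setminus\supp b$ that is dense in $\supp T$. Each component of the forest has a leaf, which is an atom of $b$. So there are arcs $\sigma_i\subset\supp T$ leading from points $x_i\in\supp b$ to $p_i$. Define
\[
t_n:=2^{-n},\qquad \rho_n:=\frac{nt_n}{a},\qquad b_n:=b+t_n\sum_{i=1}^n(\delta_{p_i}-\delta_{x_i}).
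\]
Then $\Mass(b_n-b)\to0$. We consider only $n$ so large that $\rho_n\le1/2$. Choose any $S_n\in\OTP(b_n)$. Call an edge of $S_n$ \emph{light} if its multiplicity has modulus less than $a/2$, and let $L_n$ be the total length of the light edges.

\begin{lemma}\label{l:light}
We have
\begin{equation}\label{e:key}
(1-\rho_n)\,\En(b)+t_n^\alpha L_n\ \le\ \En(b_n)\ \le\ (1+\rho_n)\,\En(b).
\end{equation}
In particular, $\En(b_n)\to\En(b)$ and $L_n\to0$.
\end{lemma}

\begin{proof}
The current $T+t_n\sum_{i\le n}\cur{\sigma_i}$ has boundary $b_n$ and equals $(1+f)T$ with $|f|\le\rho_n$. This gives the upper bound.

For every $U\subset K$, the difference $b_n(U)-b(U)$ is an integer multiple of $t_n$, of modulus at most $nt_n=\rho_na$. Therefore
\begin{align}
b(U)\ne0\quad&\Longrightarrow\quad|b_n(U)|\ge(1-\rho_n)|b(U)|\ge a/2,\label{e:heavy}\\
b(U)=0\quad&\Longrightarrow\quad b_n(U)\in t_n\mathbb Z.\label{e:lightmult}
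\end{align}
By Lemma \ref{l:forest}, $b_n$ is balanced on the forest $G:=\supp S_n$, and $S_n=\sum_eb_n(U_e)\cur e$. By \eqref{e:heavy}, $b_n(U)=0$ implies $b(U)=0$. Taking for $U$ a single point or a component of $G$, we find that $b$ is also balanced on $G$. By \eqref{e:kirchhoff}, the current
\[
R:=\sum_eb(U_e)\cur e
\]
belongs to $\TP(b)$. If $e$ is light, then $b(U_e)=0$ by \eqref{e:heavy}, and its nonzero multiplicity $b_n(U_e)$ has modulus at least $t_n$ by \eqref{e:lightmult}. Using \eqref{e:heavy} on the edges with $b(U_e)\ne0$, we obtain
\[
\MM(S_n)\ge(1-\rho_n)^\alpha\,\MM(R)+t_n^\alpha L_n\ge(1-\rho_n)\,\En(b)+t_n^\alpha L_n .
\]
This proves \eqref{e:key}, which yields $L_n\le2a^{-1}\En(b)\,n\,t_n^{1-\alpha}\to0$.
\end{proof}

\begin{proposition}\label{p:select}
For every choice of $S_n\in\OTP(b_n)$ we have $S_n\to T$. Consequently $D(b_n)\to0$.
\end{proposition}

\begin{proof}
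By Lemma \ref{l:light} and Proposition \ref{p:compact}(iii), it suffices to consider a subsequence converging to some $S\in\OTP(b)$ and to show that $S=T$.

Suppose that $p_i\notin\supp S$ for some $i$. Take a closed ball $B$, with centre $p_i$ and radius $r>0$, disjoint from $\supp S$ and hence from $\supp b$. For $n\ge i$ the point $p_i$ is a positive atom of $b_n$. Since $b_n$ is balanced on $\supp S_n$, the component containing $p_i$ also contains a negative atom. All negative atoms of $b_n$ lie in $\supp b$, so this component leaves $B$. Thus $\supp S_n$ has length at least $r$ in $B$, and
\[
\MM(S_n)\ge\MM\big(S_n\res(\R^d\setminus B)\big)+(a/2)^\alpha(r-L_n).
\]
By Lemma \ref{l:light} and Theorem \ref{t:lsc}, we get $\En(b)\ge\MM(S)+(a/2)^\alpha r$ in the limit, which is absurd.

So $\supp S$ contains every $p_i$, and therefore contains $\supp T$. Both currents are polyhedral by Lemma \ref{l:forest}, so the cycle $S-T$ is dominated by $S$. Lemma \ref{l:rigid} gives $S=T$.
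\end{proof}

\subsubsection*{Proof of Theorem \ref{t:main}}

For $\eps>0$ let $O_\eps$ be the interior of $\{D<\eps\}$ in $A_C$. Given $b\in A^*$, construct $b_n$ as above. We have $\En(b)>0$, since a minimizer exists and is nonzero. By Lemma \ref{l:light},
\[
\lambda_n:=\big(\En(b)/\En(b_n)\big)^{1/\alpha}\to1 .
\]
The boundaries $\lambda_nb_n$ converge to $b$ in mass and have the same energy as $b$, so they belong to $A^*$ for large $n$. By Proposition \ref{p:select}, $D(\lambda_nb_n)=\lambda_nD(b_n)\to0$. The upper semicontinuity in Lemma \ref{l:reduction} then gives $\lambda_nb_n\in O_\eps$ for large $n$.

Thus the closure of $O_\eps$ contains the dense set $A^*$, so $O_\eps$ is open and dense. If $b\in\bigcap_{k\ge1}O_{1/k}$, the nonempty set $\OTP(b)$ has diameter zero. \qed

\begin{remark}
The longer argument of \cite{Cal,CMS} has by-products that are not part of Theorem \ref{t:main} and that we do not recover. It shows that $\OTP(b)$ is finite for integral $b$, and it constructs finite atomic perturbations of $b$ with exactly one minimizer.
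\end{remark}

\subsection{Generic uniqueness of area-minimizing currents}\label{s:plateau}

Let $1\le m<d$. If $B$ is the boundary of an integral $m$-current in $K$, let $\mathcal E(B)$ be the least mass of such a current and $\AMC(B)$ the set of minimizers. For $C\in(0,\infty)$ and $C'\in(0,\infty]$, let $\mathcal A$ be the set of these $B$ with $\Mass(B)\le C$ and $\mathcal E(B)\le C'$, endowed with the flat distance.

\begin{theorem}\label{t:plateau}
The boundaries $B\in\mathcal A$ that have exactly one area-minimizing current form a residual subset of $\mathcal A$.
\end{theorem}

The case $C'=C$ appears in \cite[Section 3.1.1]{Cal}, as joint work of Caldini and Marchese. The case $C'=\infty$, $m\ge2$ is \cite[Theorem 1.4]{CMMS}. In \cite{Cal} the set $K$ is only said to be compact. We follow the published version \cite{CMMS} in taking $K$ convex with nonempty interior and the boundaries integral. The device of removing a ball from a minimizer and gluing it to a competitor comes from \cite{Cal}, where it is combined with Almgren's regularity theorem and unique continuation. If one removes many balls, the monotonicity formula is enough.

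\begin{proof}
\emph{Reductions.} If $B_n\to B$ in $\mathcal A$, then $B_n-B=R_n+\partial Q_n$ with integral currents $R_n,Q_n$ whose masses tend to zero \cite[4.2.17]{Fed}. Filling $R_n$ by a cone shows that $\mathcal E(B_n)\to\mathcal E(B)$. By the Federer--Fleming compactness theorem, $D(B):=\diam\AMC(B)$ is then upper semicontinuous on $\mathcal A$. So it suffices to approximate each $B$ in a dense subset of $\mathcal A$ by boundaries with arbitrarily small $D$. Contracting a minimizer towards an interior point of $K$, we may assume that it is supported in the interior of $K$, that $\mathcal E(B)<C'$ and, if $m\ge2$, that $\Mass(B)<C$.

\emph{The case $m=1$.} Write $B=\sum_{i=1}^k(\delta_{y_i}-\delta_{x_i})$ with $2k=\Mass(B)$. By \cite[4.2.25]{Fed}, each minimizer is a sum of segments from $x_i$ to $y_{\sigma(i)}$, for a permutation $\sigma$ minimizing $\sum_i|x_i-y_{\sigma(i)}|$. These sums are distinct real analytic functions on the connected set of $2k$-tuples of distinct points of $\R^d$. An arbitrarily small displacement of the points makes their values distinct, and then $D=0$.

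\emph{The case $m\ge2$.} By polyhedral approximation \cite[4.2.21]{Fed}, we may assume that $B$ is polyhedral with $\Mass(B)<C$. We may also assume $B\neq0$, since $D(0)=0$. As $K$ is convex, each $S\in\AMC(B)$ also minimizes in $\R^d$. By the monotonicity formula \cite[\S17]{Sim}, for $x\notin\supp B$ the ratio $\|S\|(B_r(x))/(\omega_mr^m)$ is nondecreasing for $0<r<\dist(x,\supp B)$. Let $\Theta(S,x)$ be its limit as $r\to0$. All elements of $\AMC(B)$ have the same mass, so $S\mapsto\|S\|$ is weakly continuous on $\AMC(B)$. It follows that $\Theta$ is upper semicontinuous in the pair $(S,x)$.

Fix $T\in\AMC(B)$. Since $\Haus^m(\supp B)=0$, the measure $\|T\|$ is carried by the sets
\[
E_k:=\{x\notin\supp B:\ \Theta(T,x)=k\},\qquad k=1,2,\dots
\]
Choose a sequence $(p_i)$ in $\bigcup_kE_k$ that contains a dense subset of each $E_k$. For fixed $n$, the $r$-neighbourhood of $\{p_1,\dots,p_n\}$ has $\|T\|$-measure $O(r^m)$. So there are arbitrarily small radii $r$ for which the slice of $T$ along its boundary is integral, with mass $O(r^{m-1})$. Hence these points have an open neighbourhood $\Omega_n$ such that $P_n:=T\res\Omega_n$ is integral and $\Mass(P_n)+\Mass(\partial P_n)<1/n$. The boundaries $B_n:=\partial(T-P_n)$ converge to $B$ and lie in $\mathcal A$ for large $n$.

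Take any $S_n\in\AMC(B_n)$. Since $\partial(S_n+P_n)=B$,
\[
\Mass(T)\le\Mass(S_n+P_n)\le\Mass(S_n)+\Mass(P_n)\le\Mass(T-P_n)+\Mass(P_n)=\Mass(T).
\]
Thus $S_n+P_n\in\AMC(B)$ and $\|S_n+P_n\|=\|S_n\|+\|P_n\|$. In particular $\Theta(S_n+P_n,p_i)\ge\Theta(T,p_i)$ for $i\le n$.

Let $S$ be a subsequential limit of $S_n$. It is also a limit of $S_n+P_n$, so $S\in\AMC(B)$. By upper semicontinuity, $\Theta(S,\cdot)\ge\Theta(T,\cdot)$ at every $p_i$, and then on every $E_k$. Therefore $\|S\|\ge\|T\|$, and equality holds because the masses agree. The tangent planes then agree almost everywhere, so $S=fT$ with $f=\pm1$. The integral current $\frac12(S+T)=T\res\{f=1\}$ has boundary $B$, and the minimality of $T$ forces $S=T$. Hence $S_n\to T$ for every choice of $S_n$, and $D(B_n)\to0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCM} M. Bernot, V. Caselles and J.-M. Morel, \emph{Optimal transportation networks: models and theory}, Lecture Notes in Mathematics 1955, Springer, 2009.

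\bibitem{Cal} G. Caldini, \emph{Well-posedness properties of geometric variational problems: existence, regularity and uniqueness results}, Master's thesis, 2022, arXiv:2212.11951.

\bibitem{CMMS} G. Caldini, A. Marchese, A. Merlo and S. Steinbr\"uchel, Generic uniqueness for the Plateau problem, \emph{J. Math. Pures Appl.} 181 (2024), 1--21; arXiv:2302.01320.

\bibitem{CMS} G. Caldini, A. Marchese and S. Steinbr\"uchel, Generic uniqueness of optimal transportation networks, \emph{Calc. Var. Partial Differential Equations} 62 (2023), no.~8; arXiv:2205.05023.

\bibitem{Che} D. Cherkashin, A short proof of Oblakov's theorem, preprint, 2026, arXiv:2608.22585.

\bibitem{CDM} M. Colombo, A. De Rosa and A. Marchese, On the well-posedness of branched transportation, \emph{Comm. Pure Appl. Math.} 74 (2021), 833--864.

\bibitem{CDMS} M. Colombo, A. De Rosa, A. Marchese and S. Stuvard, On the lower semicontinuous envelope of functionals defined on polyhedral chains, \emph{Nonlinear Anal.} 163 (2017), 201--215.

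\bibitem{DS} G. Devillanova and S. Solimini, On the dimension of an irrigable measure, \emph{Rend. Semin. Mat. Univ. Padova} 117 (2007), 1--49.

\bibitem{Fed} H. Federer, \emph{Geometric measure theory}, Springer, 1969.

\bibitem{Gil} E. N. Gilbert, Minimum cost communication networks, \emph{Bell System Tech. J.} 46 (1967), 2209--2227.

\bibitem{MW} A. Marchese and B. Wirth, Approximation of rectifiable $1$-currents and weak-$*$ relaxation of the $h$-mass, \emph{J. Math. Anal. Appl.} 479 (2019), 2268--2283; arXiv:1810.08400.

\bibitem{Mor} F. Morgan, Almost every curve in $\R^3$ bounds a unique area minimizing surface, \emph{Invent. Math.} 45 (1978), 253--297.

\bibitem{Sim} L. Simon, \emph{Lectures on geometric measure theory}, Australian National University, 1983.

\bibitem{Smi} S. K. Smirnov, Decomposition of solenoidal vector charges into elementary solenoids, and the structure of normal one-dimensional flows, \emph{St. Petersburg Math. J.} 5 (1994), 841--867.

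\bibitem{Xia} Q. Xia, Optimal paths related to transport problems, \emph{Commun. Contemp. Math.} 5 (2003), 251--279.

\end{thebibliography}

\end{document}
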